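\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Limiting absorption for periodic operators]{The $L^p$ limiting absorption principle for periodic operators: optimal exponents and degenerate Fermi surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
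We find the exact range of exponents in the $L^p$--$L^q$ limiting absorption principle for periodic elliptic operators with curved Fermi surfaces and, in the plane, at all frequencies outside a discrete set. In every dimension $d\ge2$ we prove an $L^p$ limiting absorption principle for arbitrary bounded periodic potentials outside a discrete set of frequencies, with no assumption on the band structure. The results are applied to nonlinear Helmholtz equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and consider the equation
\begin{equation}\label{eq:main}
Lu-\lambda u=f\quad\text{in }\R^d,\qquad Lu=-\diver(A\nabla u)+Vu,
\end{equation}
with periodic coefficients. If $\lambda$ lies in the spectrum $\sigma(L)$, one looks for solutions as limits of $\cR(\lambda+i\eps)f$ for $\eps\to0^\pm$, where $\cR(z)=(L-z)^{-1}$. This leads to the problem of determining the set
$$
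\cE(\lambda):=\Big\{(p,q)\in[1,\infty]^2:\ \limsup_{\eps\to0}\|\cR(\lambda+i\eps)\|_{L^p\to L^q}<\infty\Big\}.
$$
All spaces are complex, and operators are first defined on $L^p\cap L^2$. To describe the answers we put
$$
\cP(\alpha,\beta):=\Big\{(p,q)\in[1,\infty]^2:\ \frac1p-\frac1q\ge\alpha,\ \ \frac1p>1-\beta,\ \ \frac1q<\beta\Big\}.
$$
We write $\cS$ for the set of pairs with $0\le\frac1p-\frac1q\le\frac2d$, where the second inequality has to be strict if $p=1$ or $q=\infty$.

\medskip

For $L=-\Delta$ and $\lambda>0$ the work of Kenig, Ruiz and Sogge \cite{KRS} and Guti\'errez \cite{Gu} gives uniform bounds for
\begin{equation}\label{eq:Gut}
(p,q)\in\cP\Big(\frac2{d+1},\frac{d-1}{2d}\Big)\cap\cS .
\end{equation}
Mandel and Schippa \cite{MS} treated Fourier multipliers that are singular along a smooth hypersurface with some nonvanishing principal curvatures. For the lattice Laplacian see Taira \cite{Ta} and Chen \cite{Ch}.

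Most results for periodic coefficients concern weighted spaces or far fields. G\'erard and Nier \cite{GN} developed Mourre theory outside a discrete set of thresholds, and Radosz \cite{Ra} proved convergence in an averaged sense with respect to $\lambda$. Far fields were studied by Murata and Tsuchida \cite{MT} near the bottom of the spectrum and by Zhang \cite{Zh} for Fermi surfaces with definite second fundamental form. Weighted estimates for matrix-valued lattice operators are given in \cite{BFS}.

The closest earlier result, and to our knowledge the best one in Lebesgue spaces, is Theorem~1 of Mandel \cite{Ma}. It assumes that $A\in C^1$, that the Fermi surface unfolds to a compact regular hypersurface of positive Gaussian curvature along which the Bloch eigenpairs are sufficiently smooth, and that the normalized Bloch functions of all bands are uniformly bounded. Its conclusion is norm convergence of the resolvents for
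\begin{equation}\label{eq:Mandel}
\frac dp-\frac1q>\frac{d+1}2,\qquad \frac1p-\frac dq>\frac{3-d}2,\qquad \frac1p-\frac1q<\frac2d .
\end{equation}
This is a proper subset of \eqref{eq:Gut}, on which $\frac1p-\frac1q>\frac2{d+1}$. The extension to \eqref{eq:Gut} is left open in \cite{Ma}. We first obtain this extension under weaker hypotheses. We then show what holds when the hypotheses on the Fermi surface are dropped.

\medskip

Our standing assumption is the following.
\begin{itemize}
\item[(A1)] $A\in L^\infty(\R^d;\R^{d\times d})$ and $V\in L^\infty(\R^d;\R)$ are $\Z^d$-periodic, and $A$ is symmetric and uniformly positive definite.
\end{itemize}
The operator $L$ is defined by its quadratic form. Let $\T^d=\R^d/\Z^d$, and for $k\in\R^d$ let $H(k)$ be the selfadjoint operator in $L^2(\T^d)$ with form
$$
h_k[u]=\int_{\T^d}\langle A(\nabla+ik)u,(\nabla+ik)u\rangle+V|u|^2,\qquad u\in H^1(\T^d).
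$$
Its eigenvalues $E_1(k)\le E_2(k)\le\dots$ are continuous and $2\pi\Z^d$-periodic. The Fermi surface
$$
F_\lambda:=\{k\in\R^d:\lambda\in\sigma(H(k))\}
$$
is closed and periodic, and it is nonempty exactly for $\lambda\in\sigma(L)$. In the first theorem we assume that it consists of regular sheets, which may cross.
\begin{itemize}
\item[(A2)] There is an integer $N>\frac{d+1}2$ with the following property. If $k_0\in F_\lambda$ and $n=\dim\ker(H(k_0)-\lambda)$, then near $k_0$ there are real $C^N$-functions $\Lambda_1,\dots,\Lambda_n$ and pointwise orthonormal $C^{N-1}$-maps $\psi_1,\dots,\psi_n$ into $L^2(\T^d)$ with
$$
H(k)\psi_j(k)=\Lambda_j(k)\psi_j(k),\qquad\Lambda_j(k_0)=\lambda,\qquad\nabla\Lambda_j(k_0)\ne0.
$$
\end{itemize}
The \emph{sheets} are the hypersurfaces $\{\Lambda_j=\lambda\}$.

\begin{thm}\label{thm:curved}
Let (A1), (A2) hold at $\lambda\in\sigma(L)$.
\begin{itemize}
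\item[(i)] If all sheets have nonvanishing Gaussian curvature, then $\cE(\lambda)$ is exactly the set \eqref{eq:Gut}. For these pairs $\cR(\lambda+i\eps):L^p\to L^q$ converges strongly to operators $\cR^\pm(\lambda)$ as $\eps\to0^\pm$. It converges in norm if and only if $\frac1p-\frac1q>\frac2{d+1}$.
\item[(ii)] If the Gaussian curvature of a sheet vanishes somewhere, then $\cE(\lambda)$ contains no pair with $\frac1p-\frac1q=\frac2{d+1}$.
\end{itemize}
\end{thm}

The hypotheses of \cite{Ma} imply those of (i), the sheets being the $2\pi\Z^d$-translates of the unfolded surface. No uniform bound on the Bloch functions is needed. So (i) applies, for instance, to every operator $-\Delta+V$ slightly above the bottom of its spectrum, where $E_1$ has a unique nondegenerate minimum modulo $2\pi\Z^d$, see \cite{KS}.

\medskip

In the plane we can dispense with both (A2) and the curvature condition and still determine $\cE(\lambda)$. We call a subset of $\R$ \emph{discrete} if it has no finite accumulation point.

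\begin{thm}\label{thm:plane}
Let $d=2$ and assume (A1). For all $\lambda\in\sigma(L)$ outside a discrete set, (A2) holds with real analytic $\Lambda_j,\psi_j$. For such $\lambda$ let $m\in\{2,3,\dots,\infty\}$ be the largest order of contact of a sheet with one of its tangent lines. If $m<\infty$, which is always the case for $L=-\Delta+V$, then
$$
\cE(\lambda)=\cP\Big(\frac m{m+1},\ \min\Big\{\frac14,\frac1{m+1}\Big\}\Big)\setminus\{(1,\infty)\}.
$$
For these pairs the limits $\cR^\pm(\lambda)$ exist strongly, and they exist in norm if and only if $\frac1p-\frac1q>\frac m{m+1}$. If $m=\infty$, then $\cE(\lambda)$ is empty.
\end{thm}

The case $m\ge3$ occurs for arbitrarily small potentials. Let $L=-\Delta+\delta\cos(2\pi x_1)$ with $\delta\neq0$. The first gap of the Mathieu operator is open, so its first band function $E$ is analytic and periodic. For $\lambda>\max E$ the set $F_\lambda$ contains the periodic graph $k_2=(\lambda-E(k_1))^{1/2}$, which has an inflection point. Hence, for these $\lambda$ outside a discrete set, the $L^{q'}$--$L^q$ bounds with $6<q<8$ are false, although the exponents satisfy \eqref{eq:Mandel}.

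\medskip

For $d\ge3$ conical band crossings may persist over intervals of frequencies, so we have to work without sheets. We call $\lambda$ a \emph{threshold}, and write $\lambda\in\cT$, if there is $k\in F_\lambda$ such that no directional derivative $\partial_vh_k$ is positive definite on $\ker(H(k)-\lambda)$. This is a variant of the notion in \cite{GN}. For a simple eigenvalue it means that the gradient of the band function vanishes. A \emph{flat piece} of $F_\lambda$ is a nonempty open subset of an affine hyperplane that is contained in $F_\lambda$. Finally, for $k_0\in F_\lambda$ the function
\begin{equation}\label{eq:D}
k\mapsto\prod_{j:\,E_j(k_0)=\lambda}(E_j(k)-\lambda)
\end{equation}
is real analytic near $k_0$. We restrict it to a hyperplane through $k_0$ and take its order of vanishing at $k_0$. Let $\nu=\nu(\lambda)$ be the supremum of these orders over all $k_0$ and all hyperplanes.

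\begin{thm}\label{thm:general}
Let $d\ge2$, assume (A1) and let $\lambda\in\sigma(L)\setminus\cT$.
\begin{itemize}
\item[(i)] If $F_\lambda$ has no flat piece, then $\nu<\infty$. For $(p,q)\in\cP(\frac\nu{\nu+1},\frac1{\nu+2})$ the operators $\cR(\lambda+i\eps):L^p\to L^p+L^q$ are uniformly bounded and converge strongly as $\eps\to0^\pm$. They converge in norm if $\frac1p-\frac1q>\frac\nu{\nu+1}$. If in addition $(p,q)\in\cS$, then $L^p+L^q$ can be replaced by $L^q$.
\item[(ii)] If $F_\lambda$ has a flat piece, then $\cR(\lambda+i\eps):L^p\to L^p+L^q$ is not uniformly bounded for any $p\le q$ with $(p,q)\ne(1,\infty)$.
\end{itemize}
In particular, for $L=-\Delta+V$ with any bounded periodic potential, the conclusion of (i) holds at every $\lambda\in\sigma(L)$ outside a discrete set.
\end{thm}

The summand $L^p$ only accounts for local singularities. Unlike those of Theorems \ref{thm:curved} and \ref{thm:plane}, the exponents in Theorem~\ref{thm:general} are not claimed to be optimal. In all three theorems $\cR^\pm(\lambda)f$ is a weak solution of \eqref{eq:main} in $H^1_{loc}$ when $f\in L^p\cap L^2$. If $A\in C^1$ and $1<p,q<\infty$, it is a strong solution in $W^{2,p}+W^{2,q}$ for all $f\in L^p$.

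The fixed point method of \cite{Gu,Ma2} gives the following application.

\begin{cor}\label{cor:NLH}
In the situation of Theorem \ref{thm:curved}(i), Theorem \ref{thm:plane} with $m<\infty$, or Theorem \ref{thm:general}(i), let $q<\infty$ be at least $\frac{2(d+1)}{d-1}$, $2m+2$ or $2\nu+2$, respectively. Then for every real $\Gamma\in L^\infty(\R^d)$ the equation $Lu-\lambda u=\Gamma|u|^{q-2}u$ has uncountably many real weak solutions in $L^q\cap L^\infty$.
\end{cor}

The facts about the band structure that make our results unconditional are collected in one lemma.

\begin{lem}\label{lem:bands}
Assume (A1).
\begin{itemize}
\item[(i)] The set $\cT$ is discrete.
\item[(ii)] If $L=-\Delta+V$, then no $F_\lambda$ has a flat piece.
\item[(iii)] If $d=2$, then (A2) holds with real analytic $\Lambda_j,\psi_j$ for all $\lambda$ outside a discrete set.
\end{itemize}
\end{lem}

Part (i) is in the spirit of \cite{GN}, part (ii) rests on the argument of Thomas \cite{Th}, and part (iii) is a two-parameter form of Rellich's theorem, compare \cite{KP}.

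\medskip

Our proofs avoid eigenfunction expansions. The heat kernel controls all nonresonant bands at once. The finitely many resonant bands are conjugated, by operators that are bounded on every $L^p$, to Fourier multipliers $(M(k)-z)^{-1}$ with an analytic Hermitian matrix $M$. This works in both directions, which is why we also obtain necessary conditions. We then expand the multiplier into partial fractions along parallel lines; slicing of the Brillouin zone is also the starting point of \cite{Zh}. At band crossings the poles need not be differentiable and the residues need not be continuous. However, both are bounded and subanalytic, and this suffices for decay.

Section~\ref{sec:est} contains the estimates for the two parts of the resolvent, and Section~\ref{sec:proofs} the proofs of the theorems and the corollary. Two propositions from Section~\ref{sec:est} are proved in Sections \ref{sec:slice} and \ref{sec:decay}, and Lemma~\ref{lem:bands} in Section~\ref{sec:bands}. Constants $c,C>0$ are not the same at each occurrence. We write $\hat g(k)=\int g(x)e^{-ik\cdot x}dx$, $\check g$ for the inverse transform and $\Op(Y)$ for the Fourier multiplier with symbol $Y$.

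\section{Estimates}\label{sec:est}

Let $Uf(x,k)=\sum_{l\in\Z^d}f(x+l)e^{-ik\cdot(x+l)}$ and let $B$ be any translate of $[-\pi,\pi]^d$. Then $(2\pi)^{-d/2}U$ is unitary from $L^2(\R^d)$ onto $L^2(B;L^2(\T^d))$ and turns $L$ into the operator with fibres $H(k)$. An operator whose fibres $T(k)$ have kernels $T(x,y,k)$ has the kernel
\begin{equation}\label{eq:kernel}
(2\pi)^{-d}\int_Be^{ik\cdot(x-y)}T(x,y,k)\,dk .
\end{equation}
We call a kernel \emph{negligible} if it is $O((1+|x-y|)^{-J})$ for every $J$. Such a kernel maps $L^p$ to $L^q$ whenever $p\le q$. By integration by parts, \eqref{eq:kernel} is negligible if $T$ is smooth with values in $\mathcal L(L^1(\T^d),L^\infty(\T^d))$ and compactly supported in the interior of $B$.

The kernel $G_s$ of $e^{-sL}$ satisfies Aronson's bounds \cite{Ar}
\begin{equation}\label{eq:heat}
cs^{-d/2}e^{-C|x-y|^2/s}\le G_s(x,y)\le Cs^{-d/2}e^{-c|x-y|^2/s}\qquad(0<s\le2).
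\end{equation}
Here the potential only contributes factors $e^{\pm s\|V\|_\infty}$. Since $e^{-H(k)}$ has the kernel $\sum_lG_1(x,y+l)e^{-ik\cdot(x-y-l)}$, it follows that
\begin{equation}\label{eq:smoothing}
k\mapsto e^{-H(k)}\in\mathcal L(L^1(\T^d),L^\infty(\T^d))\quad\text{is smooth.}
\end{equation}

Fix $\lambda\in\R$ and $k_0\in\R^d$, and let $n=\dim\ker(H(k_0)-\lambda)\ge0$. By analytic perturbation theory \cite[Ch.~VII]{Ka} there are $\delta_0>0$ and a ball $O$ of radius less than $1$ around $k_0$ with the following properties. For $k\in O$ the spectrum of $H(k)$ in $[\lambda-2\delta_0,\lambda+2\delta_0]$ consists of $n$ eigenvalues, all in $(\lambda-\delta_0,\lambda+\delta_0)$. The corresponding spectral projection $\Pi(k)$ is real analytic, and its range has an orthonormal basis that is real analytic with values in $H^1(\T^d)$. We regard this basis as an isometry $\Psi(k):\C^n\to L^2(\T^d)$. Then
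\begin{equation}\label{eq:M}
H(k)\Psi(k)=\Psi(k)M(k),\qquad M(k_0)=\lambda I,
\end{equation}
with a real analytic Hermitian matrix $M$, and \eqref{eq:D} equals $\det(M(k)-\lambda)$. From $\Psi=e^{-H}\Psi e^{M}$ and \eqref{eq:smoothing} we see that $\Psi$ is smooth with values in $L^\infty(\T^d)^n$.

\begin{prop}\label{prop:W}
Let $\chi\in C_0^\infty(O)$ be real and define $W:L^2(\R^d)\to L^2(\R^d;\C^n)$ by $\widehat{Wf}(k)=\chi(k)\Psi(k)^*Uf(\cdot,k)$. Then $W$ and $W^*$ have negligible kernels. For a bounded matrix function $Y$ the operator $W^*\Op(Y)W$ has the fibres $\chi^2\Psi Y\Psi^*$ over $k_0+[-\pi,\pi]^d$. Moreover,
\begin{equation}\label{eq:converse}
W\cR(z)W^*=\Op\big(\chi^2(M-z)^{-1}\big)\qquad(z\notin\R).
\end{equation}
\end{prop}

\begin{proof}
Unfolding the sum in $U$ gives $\Psi(k)^*Uf(\cdot,k)=\int_{\R^d}\Psi(y,k)^*e^{-ik\cdot y}f(y)\,dy$. So $W$ has the kernel $(2\pi)^{-d}\int e^{ik\cdot(x-y)}\chi(k)\Psi(y,k)^*dk$, which is negligible. Plancherel's identities for $U$ and for the Fourier transform show that $UW^*g=\chi\Psi\hat g$ over $k_0+[-\pi,\pi]^d$. Both formulas now follow from \eqref{eq:M} and $\Psi^*\Psi=I$.
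\end{proof}

Choose finitely many points $k_i$ and cutoffs $\chi_i$ as above such that $\sum_i\sum_{l\in\Z^d}\chi_i(k+2\pi l)^2=1$. By compactness, the support of a cutoff at $k_0$ can be required to lie in any neighbourhood of $k_0$ prescribed in advance. We split $\cR(z)=\cR_1(z)+\cR_2(z)$, where the resonant part is
\begin{equation}\label{eq:R2}
\cR_2(z):=\sum_{i:\,k_i\in F_\lambda}W_i^*\Op\big((M_i-z)^{-1}\big)W_i .
\end{equation}

\subsection{Estimates for the nonresonant part}

Put $\cR_0(z):=\int_0^2e^{sz}e^{-sL}ds$. The spectral theorem gives
\begin{equation}\label{eq:R0}
\cR(z)=\cR_0(z)+e^{2z}e^{-L}\cR(z)e^{-L}.
\end{equation}

\begin{lem}\label{lem:nonres}
For $(p,q)\in\cS$ the function $\cR_1$ extends holomorphically to a neighbourhood of $\lambda$ with values in $\mathcal L(L^p,L^q)$. The kernel of $\cR_1(z)-\cR_0(z)$ is negligible.
\end{lem}

\begin{proof}
By \eqref{eq:heat} the kernel of $\cR_0(z)$ is bounded by $C|x-y|^{2-d}e^{-|x-y|}$, with $1+|\log|x-y||$ in place of the power if $d=2$. The constant is uniform for $\Real z$ bounded. By the inequalities of Young and Hardy--Littlewood--Sobolev, $\cR_0$ is entire with values in $\mathcal L(L^p,L^q)$.

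By \eqref{eq:R0} and Proposition~\ref{prop:W}, $\cR_1(z)-\cR_0(z)$ is a finite sum of operators with fibres
$$
\chi^2\Big(e^{2z}e^{-H}(H-z)^{-1}(1-\Pi)e^{-H}-\Psi\int_0^2e^{s(z-M)}ds\,\Psi^*\Big).
$$
The operator $(H-z)^{-1}(1-\Pi)$ on $L^2(\T^d)$ is analytic in $(k,z)$ for $k\in O$ and $|z-\lambda|<\delta_0$. By \eqref{eq:smoothing} the fibres are therefore smooth in $k$ and holomorphic in $z$ with values in $\mathcal L(L^1,L^\infty)$. So the kernels are negligible, locally uniformly in $z$.
\end{proof}

\subsection{Estimates for the resonant part}

We treat three cases together, each with its own decay rate $\kappa$:
\begin{itemize}
\item[(I)] the situation of Theorem \ref{thm:curved}(i), with $\kappa=\frac{d-1}2$;
\item[(II)] the situation of Theorem \ref{thm:plane} for $3\le m<\infty$, with $\kappa=\frac1m$;
\item[(III)] the situation of Theorem \ref{thm:general}(i), with $\kappa=\frac1\nu$.
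\end{itemize}
We set $\alpha=\frac1{1+\kappa}$. We set $\beta=\frac\kappa{1+2\kappa}$ in cases (I), (III) and $\beta=\frac1{m+1}$ in case (II). These are the parameters in the theorems. A pair in $\cP(\alpha,\beta)$ is called \emph{critical} if $\frac1p-\frac1q=\alpha$. The critical pairs form the open segment $1-\alpha-\beta<\frac1q<\beta$ of this line.

Let $k_0\in F_\lambda$. In cases (I), (II) choose a unit vector $v$ with $\partial_v\Lambda_j(k_0)\ne0$ for all $j$. In case (III) choose $v$ such that $\partial_vM(k_0)$ is positive definite. This is possible because $\lambda\notin\cT$ and
\begin{equation}\label{eq:FH}
\langle\partial_vM(k)w,w\rangle=(\partial_vh_k)[\Psi(k)w]\qquad\text{if }M(k)w=\tau w,
\end{equation}
as one sees by differentiating $\langle(M(k)-\tau)w,w\rangle=(h_k-\tau)[\Psi(k)w]$. Rotations and translations of a symbol do not change multiplier norms. We may thus use coordinates $k=(\xi,t)\in\R^{d-1}\times\R$ in which $k_0=0$ and $v=(0,1)$. The dual variables are $x=(y,s)$.

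For small $r>0$ and each fixed $|\xi|\le r$ we have
\begin{equation}\label{eq:branches}
M(\xi,t)=\sum_{j=1}^n\mu_j(t)P_j(t),\qquad\iota_j\mu_j'(t)\ge c\qquad(|t|\le r).
\end{equation}
Here $\mu_j\in C^2$, the $P_j\in C^1$ are mutually orthogonal projections of rank one, and $\iota_j\in\{\pm1\}$ and $c>0$ do not depend on $\xi$. In cases (I), (II) we take $\mu_j=\Lambda_j(\xi,\cdot)$ and the projections onto $\Psi^*\psi_j$. In case (III) we have $\iota_j=1$ and use Rellich's theorem \cite[Ch.~II, \S6]{Ka}: a Hermitian matrix depending analytically on one real variable has an analytic orthonormal eigenbasis.

If $\rho\in(0,r)$ is small, $|\xi|\le\rho$ and $\tau\in[\lambda-4\rho,\lambda+4\rho]$, then $\mu_j(t)=\tau$ has a unique solution $t=\phi_j(\xi,\tau)$, and $|\phi_j|<r/2$. The matrices
$$
a_j(\xi,\tau):=P_j(\phi_j)/\mu_j'(\phi_j)
$$
are uniformly bounded. In case (III) the labelling need not be consistent in $\xi$. There we relabel so that $\phi_1\ge\dots\ge\phi_n$, and we replace $a_j$ by the mean of those $a_i$ for which $\phi_i=\phi_j$. This does not change $\sum_ja_j/(t-\phi_j)$.

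Let $\eta\in C_0^\infty(\{|\xi|<\rho/2,\ |t|<r\})$ equal $1$ near $0$, and for $\Imag z>0$ let $K_z$ be the inverse Fourier transform of $\eta(M-z)^{-1}$. In cases (I), (II) let $0\le b\in C_0^\infty(\{|\xi|<\rho\})$ equal $1$ for $|\xi|\le\rho/2$. In case (III) let $b$ be the indicator function of $\{|\xi|\le\rho/2\}$. We write
$$
I_j[w](y,s):=(2\pi)^{1-d}\int e^{i(y\cdot\xi+s\phi_j(\xi,\tau))}w(\xi)\,d\xi
$$
and $\D_\delta:=\{z:|z-\lambda|\le\delta,\ \Imag z\ge0\}$. The next two propositions hold if first $r$ and then $\rho$ are chosen small enough. They are proved in Sections \ref{sec:slice} and \ref{sec:decay}.

\begin{prop}\label{prop:slice}
The function $(z,x)\mapsto K_z(x)$ has a bounded continuous extension to $\D_{2\rho}\times\R^d$. For real $\tau\in\D_{2\rho}$,
$$
K_\tau=\check\eta*\sum_{j=1}^ni\iota_j1_{\{\iota_js>0\}}I_j[ba_j]+S_\tau,
$$
where the functions $S_\tau$ form a bounded set in the Schwartz space.
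\end{prop}

\begin{prop}\label{prop:decay}
In case (III) we have $\nu<\infty$. In all cases, if $w=b^2$ or $w$ is an entry of $ba_j$, then $|I_j[w](x)|\le C(1+|x|)^{-\kappa}$ uniformly in $\tau$.
\end{prop}

The passage from decay to $L^p$--$L^q$ bounds follows a known scheme, which combines a Stein--Tomas estimate with Bourgain's summation argument \cite{Bo}; see \cite{Gu,BS,MS}. We give the proof because our phases and amplitudes are not smooth.

\begin{lem}\label{lem:model}
In cases (I), (III) let $w$ be an entry of $ba_j$. Then convolution with $1_{\{\pm s>0\}}I_j[w]$ is bounded from $L^p$ to $L^q$ for all critical pairs, uniformly in $\tau$.
\end{lem}

\begin{proof}
Take the sign $+$ and call the operator $T$. With the multipliers $V_w(s)=\Op(we^{is\phi_j})$ on $\R^{d-1}$ we have $T=\sum_{l\ge0}T_l$, where
$$
T_lf(\cdot,s)=\int_{s-s'\in J_l}V_w(s-s')f(\cdot,s')\,ds',\qquad J_0=(0,1),\quad J_l=[2^{l-1},2^l).
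$$
Proposition~\ref{prop:decay} gives $\|T_l\|_{1\to\infty}\le C2^{-l\kappa}$.

Define $p_0\in(1,2)$ by $\frac2{p_0}-1=\alpha$. Interpolation between Proposition~\ref{prop:decay} and Plancherel's theorem yields $\|V_{b^2}(s)\|_{p_0\to p_0'}\le C|s|^{-\kappa\alpha}$, and $\kappa\alpha=1-\alpha$. By the Hardy--Littlewood--Sobolev inequality in $s$,
$$
\Big\|\int V_b(-s)f(\cdot,s)\,ds\Big\|_2^2=\iint\langle V_{b^2}(s-s')f(\cdot,s'),f(\cdot,s)\rangle\,ds\,ds'\le C\|f\|_{p_0}^2 .
$$
Since $|w|\le Cb$, Plancherel's theorem now gives
$$
\|T_lf(\cdot,s)\|_2^2\le C\|f\|_{L^{p_0}(\R^{d-1}\times(s-J_l))}^2\le C\|f\|_{p_0}^{2-p_0}\int_{s-J_l}\|f(\cdot,s')\|_{p_0}^{p_0}\,ds'.
$$
Integrating in $s$ we get $\|T_l\|_{p_0\to2}\le C2^{l/2}$.

Let $\theta=\frac{2\kappa}{1+2\kappa}$. If $|f|\le1_E$ and $|g|\le1_F$, summing two geometric series gives
\begin{align*}
|\langle Tf,g\rangle|&\le C\sum_l\min\big\{2^{-l\kappa}|E||F|,\ 2^{l/2}|E|^{1/p_0}|F|^{1/2}\big\}\\
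&\le C|E|^{1-\theta+\theta/p_0}|F|^{1-\theta/2}=C|E|^{\alpha+\beta}|F|^{1-\beta}.
\end{align*}
Thus $T$ has restricted weak type at $(\frac1p,\frac1q)=(\alpha+\beta,\beta)$. Being a convolution, it also has restricted weak type at the dual point $(1-\beta,1-\alpha-\beta)$. These are the two distinct ends of the critical segment, and $p<q$ along it. The Marcinkiewicz theorem \cite[Ch.~V, \S3]{SW} finishes the proof.
\end{proof}

For the planar case we recall two standard estimates, see \cite[Ch.~VIII]{St} and \cite{CCW}. If $\Phi$ is real and $|\Phi^{(l)}|\ge\gamma>0$ on an interval $J$, then
\begin{equation}\label{eq:vdC}
\begin{gathered}
\Big|\int_Je^{i\Phi}w\Big|\le C_l\gamma^{-1/l}(\|w\|_\infty+\|w'\|_1),\\
|\{\xi\in J:|\Phi(\xi)|\le\delta\}|\le C_l(\delta/\gamma)^{1/l}.
\end{gathered}
\end{equation}
For $l=1$ the first estimate requires that $\Phi'$ be monotone.

\begin{lem}\label{lem:plane}
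The conclusion of Lemma \ref{lem:model} also holds in case (II).
\end{lem}

\begin{proof}
Write $\phi=\phi_j(\cdot,\tau)$ and $g_s=I_j[w](\cdot,s)$. For small $\rho$ there is $l\in\{2,\dots,m\}$ such that $|\phi^{(l)}|\ge c$ on $[-\rho,\rho]$ for all $\tau$ under consideration. We claim that
\begin{equation}\label{eq:weak}
\theta^{m+1}|\{y:|g_s(y)|>\theta\}|\le C|s|^{-1}\qquad(\theta>0,\ s\ne0).
\end{equation}
We have $\|g_s\|_2\le C$ and $\|g_s\|_\infty\le C\min\{1,|s|^{-1/l}\}$. Since $m\ge3$, this proves \eqref{eq:weak} if $l=2$. For $l\ge3$ it shows that we may assume $\theta^m|s|\le C$.

Let $Z=\{|\xi|\le\rho:|s\phi''(\xi)|\le\Theta^2\theta^{-2}\}$, where $\Theta$ is a large constant. The function $\phi''$ takes each value at most $l-2$ times. Hence $Z$ and its complement consist of boundedly many intervals on which $\phi'$ is monotone. By \eqref{eq:vdC} the complement contributes at most $C\theta/\Theta$ to $g_s(y)$. The same is true of $Z$ if the distance from $-y$ to $s\phi'(Z)$ is at least $\Theta/\theta$. Fixing $\Theta$ large, we conclude that
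$$
|\{|g_s|>\theta\}|\le C(\theta^{-1}+\theta^{-2}|Z|).
$$
Again by \eqref{eq:vdC}, $|Z|\le C\min\{1,(\theta^2|s|)^{-\frac1{l-2}}\}\le C(\theta^2|s|)^{-\frac1{m-2}}$. So the left side of \eqref{eq:weak} is at most
$$
C|s|^{-1}\Big(\theta^m|s|+(\theta^m|s|)^{\frac{m-3}{m-2}}\Big)\le C|s|^{-1}.
$$
This proves the claim. Critical pairs satisfy $1<p<q<\infty$ and $\frac1p-\frac1q=1-\frac1{m+1}$. By \eqref{eq:weak} and the weak Young inequality, convolution with $g_s$ maps $L^p(\R)$ to $L^q(\R)$ with norm at most $C|s|^{-1/(m+1)}$. It remains to apply the Hardy--Littlewood--Sobolev inequality in $s$.
\end{proof}

To leave the real axis we use the following fact.
\begin{itemize}
\item[(MP)] Let $F$ be continuous on $\D_{2\delta}$ and holomorphic in its interior. If $|F|\le1$ on the diameter and $|F(z)|\le(\Imag z)^{-J}$ on the arc, then $|F|\le C(\delta,J)$ on $\D_\delta$.
\end{itemize}
This is the maximum principle for $(4\delta^2-(z-\lambda)^2)^JF(z)$, because $|4\delta^2-(z-\lambda)^2|=4\delta\Imag z$ on the arc.

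\begin{lem}\label{lem:res}
Let $(p,q)\in\cP(\alpha,\beta)$. In all three cases, convolution with $K_z$ is a uniformly bounded and strongly continuous function of $z\in\D_\rho$ with values in $\mathcal L(L^p,L^q)$. It is norm continuous if $(p,q)$ is not critical.
\end{lem}

\begin{proof}
Let $(\tilde p,\tilde q)$ be critical. For real $z\in\D_{2\rho}$, Propositions \ref{prop:slice}, \ref{prop:decay} and Lemmas \ref{lem:model}, \ref{lem:plane} give
\begin{equation}\label{eq:two}
|K_z(x)|\le C(1+|x|)^{-\kappa},\qquad|\langle K_z*f,g\rangle|\le C\|f\|_{\tilde p}\|g\|_{\tilde q'}
\end{equation}
for simple functions $f,g$. For $\Imag z>0$, integration by parts gives $|K_z(x)|\le C(\Imag z)^{-d-2}(1+|x|)^{-d-1}$. Hence \eqref{eq:two} holds on the arc with the additional factor $(\Imag z)^{-d-2}$. By (MP) it holds on $\D_\rho$.

The uniform decay and Proposition~\ref{prop:slice} show that $z\mapsto K_z\in L^\infty$ is continuous. This is norm continuity from $L^1$ to $L^\infty$. By interpolation we get norm continuity at all points of the $(\frac1p,\frac1q)$-plane that lie strictly between a critical point and $(1,0)$.

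The Fourier transforms of the $K_z$ have a common compact support. By Bernstein's inequality, bounds and continuity therefore persist when $p$ is decreased or $q$ is increased. Every noncritical pair in $\cP(\alpha,\beta)$ admits a critical pair with $\tilde p>p$ and $\tilde q<q$, so all noncritical pairs are covered. If $(p,q)$ is critical, then $(1,q)$ is a noncritical pair in $\cP(\alpha,\beta)$. Strong continuity then follows from \eqref{eq:two} and the density of $L^1\cap L^p$ in $L^p$.
\end{proof}

\section{Proofs of Theorems \ref{thm:curved}--\ref{thm:general} and Corollary \ref{cor:NLH}}\label{sec:proofs}

The statements about discrete sets and about $-\Delta+V$ follow from Lemma~\ref{lem:bands}. In Theorem~\ref{thm:plane} the largest order of contact at a point is upper semicontinuous on $F_\lambda$, which is compact modulo $2\pi\Z^d$. So $m$ is attained, and $m=\infty$ means that $F_\lambda$ has a flat piece. The case $m=2$ is contained in Theorem~\ref{thm:curved}.

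\medskip

\noindent\emph{Bounds and convergence.} We choose the partition of unity so that $\eta_i=1$ on $\supp\chi_i$ whenever $k_i\in F_\lambda$. Then the multipliers in \eqref{eq:R2} can be replaced by $\eta_i(M_i-z)^{-1}$. By Proposition~\ref{prop:W}, $\cR_2(z)$ has the properties stated in Lemma~\ref{lem:res} for $z$ near $\lambda$ with $\Imag z\ge0$. By Lemma~\ref{lem:nonres}, $\cR_1$ is holomorphic near $\lambda$ with values in $\mathcal L(L^p,L^p)$, and also in $\mathcal L(L^p,L^q)$ if $(p,q)\in\cS$. This proves the asserted bounds and limits for $\eps\to0^+$. Complex conjugation gives them for $\eps\to0^-$. For $|\eps|$ bounded away from zero, uniform bounds follow from \eqref{eq:R0} and \eqref{eq:heat}, because $p\le2\le q$.

For $f\in L^p\cap L^2$ the functions $\cR(\lambda+i\eps)f$ converge in $L^2+L^q$, hence in $H^1_{loc}$ by Caccioppoli's inequality. So $u=\cR^\pm(\lambda)f$ is a weak solution. For $f\in L^p$ and large $\gamma>0$ the resolvent identity yields $u=(L+\gamma)^{-1}(f+(\lambda+\gamma)u)$. If $A\in C^1$ and $1<p,q<\infty$, elliptic $L^p$-theory then shows that $u$ is a strong solution in $W^{2,p}+W^{2,q}$.

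\medskip

\noindent\emph{The lower bound for $\frac1p-\frac1q$.} Suppose that $(p,q)\in\cE(\lambda)$, or that $p\le q$ and the resolvents are uniformly bounded from $L^p$ to $L^p+L^q$. Let $k_0\in F_\lambda$ and take $0\le\chi\le1$ with $\chi=1$ near $k_0$. Take traces in \eqref{eq:converse} and subtract the identities for $z=\lambda\pm i\eps$. It follows that the nonnegative symbols
$$
\omega_\eps(k):=\chi(k)^2\operatorname{tr}\frac{\eps}{(M(k)-\lambda)^2+\eps^2}
$$
are uniformly bounded multipliers from $L^p$ to $L^q$ as $\eps\to0^+$.

We use Knapp's example. Let $Q\subset\{\chi=1\}$ be a box on which $M(k)$ has an eigenvalue within $C\eps$ of $\lambda$. Then $\omega_\eps\ge c/\eps$ on $Q$. Let $\hat g$ be an affine image of a fixed bump function, supported in $Q$. Then $\langle\Op(\omega_\eps)g,g\rangle\ge c|Q|/\eps$ and $\|g\|_p\|g\|_{q'}=C|Q|^{1-\frac1p+\frac1q}$. Therefore
\begin{equation}\label{eq:Knapp}
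\|\Op(\omega_\eps)\|_{p\to q}\ge c\,\eps^{-1}|Q|^{\frac1p-\frac1q}.
\end{equation}
We take boxes centred at $k_0$ with thickness $\eps$ in the normal direction.
\begin{itemize}
\item On a sheet, tangential sides $\eps^{1/2}$ give $\frac1p-\frac1q\ge\frac2{d+1}$.
\item If a principal curvature vanishes at $k_0$, the corresponding side can be enlarged to $\Theta\eps^{1/2}$ for any $\Theta>1$. By Taylor's formula $|\Lambda_j-\lambda|\le C\eps$ on $Q$ for $\eps<\eps(\Theta)$, with $C$ independent of $\Theta$. This proves Theorem~\ref{thm:curved}(ii); compare \cite{IL}.
\item At a point of contact of order $m$ in the plane, the side $\eps^{1/m}$ gives $\frac1p-\frac1q\ge\frac m{m+1}$.
\item On a flat piece the tangential sides can be fixed, since the eigenvalues of $M$ are Lipschitz. This forces $(p,q)=(1,\infty)$ and proves Theorem~\ref{thm:general}(ii).
\end{itemize}
Since $\omega_{\Theta\eps}\le n/(\Theta\eps)$, the bound \eqref{eq:Knapp} also holds for $\omega_\eps-\omega_{\Theta\eps}$ if $\Theta$ is a large constant. This excludes norm convergence for the critical pairs in Theorems \ref{thm:curved} and \ref{thm:plane}.

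\medskip

\noindent\emph{The separate conditions on $p$ and $q$.} Assume (A2) and let $(p,q)\in\cE(\lambda)$. By the coarea formula, $\omega_\eps\,dk$ converges weakly to the nonzero positive measure
$$
\omega=\pi\chi^2\sum_j|\nabla\Lambda_j|^{-1}dS_j,
$$
where $dS_j$ is surface measure on the $j$th sheet. Apply $\Op(\omega_\eps)$ and its adjoint to a Schwartz function whose Fourier transform equals $1$ on $\supp\chi$. Fatou's lemma gives $\check\omega\in L^q\cap L^{p'}\cap L^\infty$. So it suffices to show that $\check\omega\notin L^{2d/(d-1)}$ and, in Theorem~\ref{thm:plane}, that $\check\omega\notin L^{m+1}$ for a suitable $k_0$.

For the first claim we argue as in \cite{AH}. Let $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$ be a compactly supported mollifier. The support of $\omega*\varphi_\delta$ has measure $O(\delta)$, so
$$
\omega(\R^d)^2\le C\delta\|\omega*\varphi_\delta\|_2^2=C\int|\check\omega(x)|^2\,\delta|\check\varphi(\delta x)|^2\,dx .
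$$
The functions $\delta|\check\varphi(\delta\,\cdot)|^2$ are bounded in $L^d$ and tend to zero uniformly, hence weakly in $L^d$. So $|\check\omega|^2\in L^{d/(d-1)}$ would imply $\omega=0$.

For the second claim let $k_0$ be a point of contact of order $m$. Let $\hat g_\delta\ge0$ be a rescaled bump function that equals $1$ on the tangential box with sides $\delta$ and $\delta^m$. Then $\int\hat g_\delta\,d\omega\ge c\delta$. But $\delta^{-1}g_\delta$ is bounded in $L^{(m+1)'}$ and tends to zero uniformly, hence weakly. So $\check\omega\notin L^{m+1}$.

\medskip

\noindent\emph{The local condition.} Let $(p,q)\in\cE(\lambda)$ in Theorem \ref{thm:curved} or \ref{thm:plane}. We already know that $p\le q$. Fix $z=\lambda+i\eps$ with small $\eps>0$. The kernel of $\cR_2(z)$ is negligible, so $\cR_0(z):L^p\to L^q$ is bounded by Lemma~\ref{lem:nonres}. The real part of its kernel is $\int_0^2e^{s\lambda}\cos(s\eps)G_s\,ds\ge0$. By \eqref{eq:heat} it dominates $c|x-y|^{2-d}$ for $|x-y|\le\frac12$, or $c|\log|x-y||$ if $d=2$. These truncated Riesz kernels map $L^p$ to $L^q$ only if $(p,q)\in\cS$. For $d=2$ this excludes $(1,\infty)$, which also settles the case $m=\infty$. The three theorems are proved. \qed

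\medskip

\noindent\emph{Proof of Corollary \ref{cor:NLH}.} The assumption says that $1-\frac2q\ge\alpha$, and we have $\frac{1-\alpha}2<\beta$. Thus $(q',q)$ and $(q',\infty)$ lie in $\cP(\alpha,\beta)$, while $(q,q)$ and $(\infty,\infty)$ lie in $\cS$. By Lemmas \ref{lem:nonres} and \ref{lem:res}, $\cR^+(\lambda)$ maps $L^{q'}\cap L^\infty$ boundedly into $X:=L^q\cap L^\infty$.

There is a real $f\in C_0^\infty$ with $u_0:=\Imag\cR^+(\lambda)f\ne0$. Otherwise $\cR^+(\lambda)=\cR^-(\lambda)$, and \eqref{eq:converse} would give $\int\omega_\eps\to0$. This is impossible, since $\omega_\eps\ge c/\eps$ when $\xi$ is small and $|t-\phi_1(\xi,\lambda)|\le\eps$. The function $u_0\in X$ solves $Lu_0=\lambda u_0$. For small $\delta>0$ the map
$$
u\mapsto\delta u_0+\Real\cR^+(\lambda)(\Gamma|u|^{q-2}u)
$$
has Lipschitz constant $O(\delta^{q-2})$ on the real functions with $\|u\|_X\le2\delta\|u_0\|_X$, and it maps this ball into itself. Its fixed point is a weak solution. The fixed point determines $\delta$, so different $\delta$ give different solutions. \qed

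\section{Proof of Proposition \ref{prop:slice}}\label{sec:slice}

Let $D(\xi,t,\tau)=\det(M(\xi,t)-\tau)$. For small $r$ the matrix $M$ is holomorphic in $t$ near the complex disc $|t|\le r$. By \eqref{eq:branches}, $D(0,\cdot,\lambda)$ vanishes to order exactly $n$ at $0$. We take $r$ so small that it has no other zero in this disc. By Rouch\'e's theorem, if $\rho$ is small, $|\xi|\le\rho$ and $|\tau-\lambda|\le4\rho$, then $D(\xi,\cdot,\tau)$ has exactly $n$ zeros in the disc and none on its boundary. For real $\tau$ the numbers $\phi_1,\dots,\phi_n$ already provide $n$ zeros, counted with multiplicity. So there are no nonreal zeros.

By \eqref{eq:branches} the meromorphic function
$$
Y(\xi,t,\tau):=(M(\xi,t)-\tau)^{-1}-\sum_j\frac{a_j}{t-\phi_j}
$$
is bounded for real $t$ near each $\phi_j$. It is therefore holomorphic in the disc. The partial fractions do not contribute to its Cauchy integral, so
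$$
Y(\xi,t,\tau)=\frac1{2\pi i}\oint_{|\zeta|=r}\frac{(M(\xi,\zeta)-\tau)^{-1}}{\zeta-t}\,d\zeta .
$$
Hence the functions $\eta Y(\cdot,\cdot,\tau)$ are bounded in $C_0^\infty$, however irregular $\phi_j$ and $a_j$ may be. We let $S_\tau$ be their inverse Fourier transforms.

For fixed $\xi$ and $s$ consider
$$
F(z)=\int e^{ist}\eta(\xi,t)(M(\xi,t)-z)^{-1}dt,\qquad\Imag z>0 .
$$
After the substitutions $\mu=\mu_j(t)$ this is a sum of Cauchy integrals of compactly supported $C^1$-functions. By the Plemelj formula, $F$ is continuous up to the real axis, and for real $\tau\in\D_{4\rho}$
\begin{equation}\label{eq:Plemelj}
F(\tau)=\int e^{ist}\eta(\xi,t)\Big(\sum_j\frac{a_j}{t-\phi_j-i\iota_j0}+Y(\xi,t,\tau)\Big)dt .
\end{equation}
The inverse Fourier transform of $(t-\phi-i\iota0)^{-1}$ is the bounded function $i\iota1_{\{\iota s>0\}}e^{is\phi}$. Since the $a_j$ are bounded, $|F(\tau)|\le C$ uniformly in $\xi,s,\tau$. Trivially $|F(z)|\le C/\Imag z$. By (MP), $F$ is bounded on $\D_{2\rho}$ uniformly in $\xi$ and $s$.

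We now multiply by $(2\pi)^{-d}e^{iy\cdot\xi}$ and integrate in $\xi$. By dominated convergence, $K_z(x)$ is bounded and extends continuously to $z\in\D_{2\rho}$ for each $x$. The $K_z$ are uniformly Lipschitz by Bernstein's inequality, so the extension is jointly continuous. The formula for $K_\tau$ follows from \eqref{eq:Plemelj}, $b\eta=\eta$ and Fubini's theorem. In case (III) the functions $\phi_j,a_j$ are measurable because they are definable, as we check in the next section. \qed

\section{Proof of Proposition \ref{prop:decay}}\label{sec:decay}

We may assume that $|x|$ is large. We write $\Phi(\xi)=y\cdot\xi+s\phi_j(\xi,\tau)$.

\medskip

\noindent\emph{Case (I).} Here $\phi_j\in C^N$ and $w\in C_0^{N-1}$, with bounds uniform in $\tau$. The Hessian of $\phi_j(\cdot,\lambda)$ at $0$ is invertible. So for small $\rho$ we have $|\nabla\phi_j(\xi,\tau)-\nabla\phi_j(\xi',\tau)|\ge c|\xi-\xi'|$ on the ball of radius $\rho$. Let $\xi_*$ minimize $|\nabla\Phi|$ on the closed ball. Then
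$$
|\nabla\Phi(\xi)|\ge c|x||\xi-\xi_*| .
$$
Indeed, if $|s|/|x|$ is small then $|\nabla\Phi|\ge|x|/2$. Otherwise we use $2|\nabla\Phi(\xi)|\ge|\nabla\Phi(\xi)-\nabla\Phi(\xi_*)|$.

Decompose $w$ smoothly into a piece supported in $|\xi-\xi_*|\le2|x|^{-1/2}$ and dyadic pieces on which $|\xi-\xi_*|\sim\delta\ge|x|^{-1/2}$. The first piece contributes $O(|x|^{-(d-1)/2})$. On a dyadic piece, the derivatives of order $l\le N-1$ of the vector field $\nabla\Phi/|\nabla\Phi|^2$ are $O(|x|^{-1}\delta^{-1-l})$. Integrating by parts $N-1$ times bounds its contribution by $C\delta^{d-1}(|x|\delta^2)^{1-N}$. Since $2(N-1)>d-1$, these terms sum to $O(|x|^{-(d-1)/2})$.

\medskip

\noindent\emph{Case (II).} If $|y|\ge C|s|$ with $C$ large, one integration by parts gives $O(|y|^{-1})$. Otherwise \eqref{eq:vdC} gives $O(|s|^{-1/m})$, since $|\partial_\xi^l\phi_j|\ge c$ for some $2\le l\le m$.

\medskip

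\noindent\emph{Case (III).} We bound the integral by sublevel sets of its phase. The use of o-minimality for this purpose is taken from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}; see also Cluckers and Miller \cite{CM}. By \emph{definable} we mean definable in the structure $\R_{\rm an}$, that is, globally subanalytic. We need the following facts from \cite{DM}.
\begin{itemize}
\item[(O1)] Polynomials and restrictions of analytic functions to compact boxes or balls are definable. So is everything obtained from them by first order formulas.
\item[(O2)] A definable subset of $\R$ is a finite union of points and intervals. A definable family of nonempty sets has a definable selection.
\item[(O3)] In a definable family of real functions of one variable, each domain splits into a uniformly bounded number of points and open intervals on which the function is $C^2$ and both it and its derivative are monotone.
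\end{itemize}

\emph{Step 1: finite type.} If $D(\cdot,\lambda)$ vanished to infinite order at $k_0$ along a hyperplane, analyticity would produce a flat piece. So all orders in the definition of $\nu$ are finite. The function \eqref{eq:D} that belongs to a nearby point of $F_\lambda$ differs there from $D(\cdot,\lambda)$ by a nonvanishing analytic factor. Hence the order is upper semicontinuous in the point and the hyperplane, and $\nu<\infty$ by compactness.

The maximum of $|\partial_e^lD(0,\lambda)|$ over $1\le l\le\nu$ and unit vectors $e\perp x$ is a positive continuous function of $x/|x|$. So if $r$ and $\rho$ are small, then for each $x\ne0$ there are a unit vector $e\perp x$ and $1\le l\le\nu$ such that
\begin{equation}\label{eq:type}
|\partial_e^lD(\xi,t,\tau)|\ge c\qquad\text{for }|\xi|\le r,\ |t|\le r,\ |\tau-\lambda|\le4\rho,
\end{equation}
with $c$ independent of $x$.

\emph{Step 2: poles and residues.} The number $\phi_j$ is the value of $t$ at which the $j$th smallest eigenvalue of $M(\xi,t)$ equals $\tau$. By the min-max principle this eigenvalue is Lipschitz in $\xi$ and increases in $t$ at a rate of at least $c$. So $\phi_j$ is Lipschitz in $\xi$, with a constant $C_1\geq1$. The matrix $a_j$ equals $\lim_{t\to\phi_j}(t-\phi_j)(M(\xi,t)-\tau)^{-1}$ divided by the number of $i$ with $\phi_i=\phi_j$. By (O1), $\phi_j$ and the real and imaginary parts of $w$ are definable in $(\xi,\tau)$.

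\emph{Step 3: reduction to sublevel sets.} Restrict $\Phi$ and $w$ to a chord $\xi(\theta)=\xi_0+\theta e'$ of the ball $|\xi|\le\rho/2$, where $0<|e'|\le1$. Put
$$
\ell:=\sup_{\gamma\in\R}|\{\theta:|\Phi(\xi(\theta))-\gamma|\le1\}|.
$$
We claim that $|\int e^{i\Phi}w\,d\theta|\le C\ell$, with $C$ independent of $\xi_0,e',x,\tau$.

By (O3) it suffices to treat an interval on which $\Real w$, $\Imag w$, $\Phi$ and $\Phi'$ are monotone. Since $w$ is bounded, the second mean value theorem reduces this to $w=1$ on a subinterval $(\theta_0,\theta_1)$. By symmetry let $|\Phi'|$ be nondecreasing. We may assume that $\theta_1>\theta_0+2\ell$. Then $|\Phi'(\theta_0+2\ell)|\ge1/(2\ell)$, since otherwise $\Phi$ would vary by at most $1$ on an interval of length $2\ell$. By \eqref{eq:vdC} the integral over $(\theta_0+2\ell,\theta_1)$ is $O(\ell)$. The rest is at most $2\ell$, and the claim follows.

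By Fubini's theorem it remains to find, for each $x$, a vector $e'$ such that $\ell\le C|x|^{-1/\nu}$ on all chords with this direction.

\emph{Step 4: the sublevel estimate.} If $|y|\ge2C_1|s|$, take $e'=y/|y|$. Then $\Phi$ increases at a rate of at least $|y|/2$, so $\ell\le4/|y|\le C/|x|$.

If $|y|<2C_1|s|$, then $|s|\ge c|x|$ is large. Take $e=(e',e_d)\perp x$ as in \eqref{eq:type}. We have $e'\ne0$ because $s\ne0$. For $\gamma\in\R$ the point
$$
k(\theta):=\Big(\xi(\theta),\ \frac{\gamma-y\cdot\xi(\theta)}s\Big)
$$
moves along a line with velocity $e$. If $|\Phi(\xi(\theta))-\gamma|\le1$, its last coordinate is within $1/|s|$ of $\phi_j(\xi(\theta),\tau)$. Then $k(\theta)$ lies in the convex set $\{|\xi|\le r,|t|\le r\}$ and $|D(k(\theta),\tau)|\le C/|s|$. By \eqref{eq:type} and the second estimate in \eqref{eq:vdC}, the set of these $\theta$ has measure at most $C|s|^{-1/l}\le C|x|^{-1/\nu}$. \qed

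\section{Proof of Lemma \ref{lem:bands}}\label{sec:bands}

The reduction \eqref{eq:M} is available near every point of $[-\pi,\pi]^d\times\R$, and finitely many such neighbourhoods cover any bounded range of frequencies. For (i) and (iii) it therefore suffices to consider one matrix $M$ on a closed ball $O'\subset O$ and to show that it produces finitely many exceptional frequencies.

\medskip

\noindent\emph{Proof of (i).} Let $\Sigma$ be the set of $(k,\tau)\in O'\times\R$ such that for every $v\in\R^d$ there is a unit vector $w\in\C^n$ with
$$
M(k)w=\tau w,\qquad\langle\partial_vM(k)w,w\rangle\le0 .
$$
By \eqref{eq:FH} the thresholds in question form the projection of $\Sigma$ to the $\tau$-axis. This set is definable by (O1). If it were infinite, it would contain an interval by (O2). By (O2) and (O3), on a smaller interval we could choose first a definable $C^1$-curve with $(k(\tau),\tau)\in\Sigma$, and then $C^1$ unit vectors $w(\tau)$ as above for $v=k'(\tau)$. Differentiating $\langle M(k(\tau))w(\tau),w(\tau)\rangle=\tau$ gives
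$$
1=\langle\partial_{k'(\tau)}M\,w,w\rangle+2\tau\Real\langle w',w\rangle=\langle\partial_{k'(\tau)}M\,w,w\rangle\le0,
$$
a contradiction. \qed

\medskip

\noindent\emph{Proof of (ii).} The operators $H(k)=(-i\nabla+k)^2+V$ with domain $H^2(\T^d)$ form an entire family with compact resolvent. By the analytic Fredholm theorem, if $H(k)-\lambda$ is not invertible on a segment, then it is not invertible anywhere on the complex line through that segment. So if $F_\lambda$ has a flat piece, it contains a whole hyperplane. Let $v$ be its normal.

If $v$ is a multiple of an integer vector, the hyperplane contains a line with integer direction, because $d\ge2$. Otherwise $\{v\cdot l:l\in\Z^d\}$ is dense in $\R$, and the closed periodic set $F_\lambda$ is all of $\R^d$. In both cases $F_\lambda$ contains a line $k_1+\R e$ with $e\in\Z^d\setminus\{0\}$, and we may assume that $k_1\cdot e=\pi$.

For $k=k_1+i\theta e$ with $\theta>0$, the operator $(-i\nabla+k)^2$ is diagonal in the Fourier basis. Its eigenvalues satisfy
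$$
|\Imag\,(2\pi l+k)\cdot(2\pi l+k)|=2\theta|2\pi l\cdot e+\pi|\ge2\pi\theta\qquad(l\in\Z^d).
$$
Thus $H(k)-\lambda$ is invertible for $2\pi\theta>\|V-\lambda\|_\infty$, a contradiction. \qed

\medskip

\noindent\emph{Proof of (iii).} Extend $M$ holomorphically to a connected neighbourhood of $O'$ in $\C^2$, and let $n_0$ be the maximal number of its distinct eigenvalues there. There are fewer than $n_0$ distinct eigenvalues exactly on the zero set $Z$ of the Hankel determinant $\det(\operatorname{tr}M^{i+j})_{0\le i,j<n_0}$. This function is holomorphic, real at real points and not identically zero. Hence $Z$ is empty or a complex curve, and only finitely many of its singular points lie in $O'$. We exclude the eigenvalues of $M$ at these points, as well as $\cT$.

We claim that $M$ has analytic eigenvalues and eigenprojections near every other point $k_1\in O'$. This is clear if $k_1\notin Z$. Otherwise $Z$ is smooth and invariant under conjugation near $k_1$. So there are real analytic coordinates $(y_1,y_2)$ centred at $k_1$ in which $Z=\{y_1=0\}$.

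Put $y_1=\zeta^J$ with $J=n!$. The $n_0$ distinct eigenvalues become single-valued bounded holomorphic functions of $(\zeta,y_2)$ for $\zeta\ne0$. Each therefore has an expansion $\sum_{l\ge0}c_l(y_2)\zeta^l$. For real $y_2$ it is real on both rays $\arg\zeta=0$ and $\arg\zeta=\pi/J$, because $M$ is Hermitian there. So $c_l(y_2)$ and $c_l(y_2)e^{i\pi l/J}$ are both real, and $c_l=0$ unless $J$ divides $l$. The eigenvalues are thus holomorphic functions $\Lambda_1,\dots,\Lambda_{n_0}$ of $(y_1,y_2)$.

Their differences vanish only where $y_1=0$, so each is a power of $y_1$ times a nonvanishing function. Consequently
$$
\prod_{i\ne j}\frac{M-\Lambda_i}{\Lambda_j-\Lambda_i}
$$
has at most a pole along $y_1=0$. At real points outside $Z$ it is an orthogonal eigenprojection, hence bounded. Its negative Laurent coefficients therefore vanish for real $y_2$, and so they vanish identically. This proves the claim.

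Choose analytic orthonormal bases of the ranges of these projections and apply $\Psi$. For a frequency $\lambda$ that was not excluded, keep the eigenpairs with $\Lambda_j(k_1)=\lambda$. Since $\lambda\notin\cT$, \eqref{eq:FH} provides a vector $v$ with $\partial_v\Lambda_j(k_1)>0$ for all of them. Hence (A2) holds. \qed

\end{document}
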